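\documentclass[aps,onecolumn,a4paper,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\1}{\openone}
\newcommand{\ox}{\otimes}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\!\langle#2|}

\begin{document}

\title{Resource theory of heat and work with exactly conserved non-commuting charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Asymptotic Equivalence Theorem (AET) of Khanian \emph{et al.}
[\emph{Ann. Henri Poincar\'e} 24:1725, 2023] classifies product states under
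unitaries that conserve a set of non-commuting charges approximately. Its
authors asked whether the conservation can be made exact. We settle this
question. Two sequences of product states are interconvertible by exactly
conserving unitaries and sublinear ancillas if and only if they agree in
their entropy rate and in the rates of all elements of the Lie algebra
generated by the charges. The same holds for ergodic states, and the ancilla
is returned asymptotically unchanged.

For $n$ identical copies we also determine the cost. An ancilla whose charges
and log-dimension are bounded by $L$ achieves error $e^{-\Omega(L^2/n)}$,
with a unitary that depends on the states only through their entropy. We
prove a converse of the same order; both bounds are new already for commuting
charges. Ancilla charges of order $\sqrt n$ suffice precisely when the
modular two-point functions of the states also agree, and then $o(\sqrt n)$
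is enough. Finally, we obtain the first and second laws under exact
conservation, with a separate battery for each charge.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Thermodynamics describes a large system by a few numbers: its entropy and the
values of its conserved quantities, or charges. The resource-theoretic
approach explains why so few numbers suffice. One admits every unitary that
respects the conservation laws, and shows that states with the same
macroscopic data can be turned into each other with the help of an ancilla of
negligible size. Quantum mechanics complicates this programme because charges
need not commute, the components of angular momentum being the standard
example \cite{Halpern,Guryanova,Majidy}.

Sparaciari, Oppenheim and Fritz \cite{SOF} proved such an Asymptotic
Equivalence Theorem (AET) for a single charge, and Bera \emph{et al.}
\cite{Bera} extended it to commuting charges; see \cite{Faist} for a related
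result on ergodic states. The strongest version we know for commuting charges
is due to Biswas and Winter \cite{BW}. For $n$ identical copies, ancilla
charges of norm $L$ and log-dimension $3L+O(\log n)$, they reach the error
\begin{equation}
  \label{eq:BW}
  \operatorname{poly}(n)\exp\left(-\frac{L^2}{4n\log^2(n/L)}\right),
\end{equation}
with one unitary for the whole equivalence class. Non-commuting charges were
treated by Khanian, Bera, Riera, Lewenstein and Winter \cite{KBRLW}, but their
unitaries commute with the total charges only up to terms of norm $o(n)$. They
singled out the existence of an exactly conserving version as a fundamental
open problem.

Exact non-Abelian symmetry has been studied in the resource theory of
asymmetry, where Yamaguchi and Tajima \cite{YT} and Kusuki, Pal and Tajima
\cite{KPT} recently found the conversion rates under covariant and strongly
covariant channels. These rates are governed by second-order quantities such
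as Fisher informations and covariances. That setting allows an environment of
any size but no reference frame, so it does not answer the above question.

In the present paper we answer it, and we find the size of the ancilla that
is needed. There are three results. First, an exact AET holds once all
elements of the Lie algebra generated by the charges are counted among the
macroscopic data, and this enlargement is necessary
(Theorem~\ref{thm:AET}). Second, for identical copies the optimal error is in
general $e^{-\Theta(L^2/n)}$ (Theorem~\ref{thm:error}). This extends
Eq.~(\ref{eq:BW}) to non-commuting charges, removes its logarithm and its
prefactor, and adds a converse. Third, we characterize the pairs of states
for which ancilla charges of order $\sqrt n$ or less suffice
(Theorem~\ref{thm:second}).

Section~\ref{sec:theory} sets up the resource theory and states these
theorems. Section~\ref{sec:thermo} applies them to work extraction, and
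Section~\ref{sec:discussion} lists what remains open.
Appendix~\ref{app:facts} collects auxiliary facts, Appendix~\ref{app:frame}
constructs the reference frame, and Appendices~\ref{app:AET},
\ref{app:error} and \ref{app:second} prove the three theorems.

\section{Resource theory of exactly conserved charges and entropy}
\label{sec:theory}
Let $Q=\mathbb C^d$ carry Hermitian charges $A_1,\ldots,A_c$, not all zero.
For an operator $X$ on $Q$, let $X^{(n)}$ be the sum of its $n$ copies on
$Q^{\ox n}$. The \emph{charge algebra} $\g$ is the smallest real vector space
that contains the $A_j$ and is closed under $i[\cdot,\cdot]$. We equip it with
the Hilbert--Schmidt norm $|X|=\norm X_2$, and write $\norm\cdot$ for the
operator norm. Logarithms are natural, and $a_n\gg b_n$ means
$a_n/b_n\to\infty$. The letter $C$ denotes positive constants that may change
between occurrences and depend only on $d$ and the charges, unless stated
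otherwise.

\begin{definition}
\label{def:conserving}
An \emph{$(L,M)$-ancilla} is a system $K$ with $\ln\dim K\le M$ and arbitrary
Hermitian charges $A_j'$ with $\norm{A_j'}\le L$. A unitary $U$ on
$Q^{\ox n}\ox K$ is \emph{conserving} if $[U,A_j^{(n)}+A_j']=0$ for all $j$.
For states $\rho^n,\sigma^n$ on $Q^{\ox n}$, put
\[
  \eps_n(L,M)=\inf\ \tfrac12
  \norm{U(\rho^n\ox\omega)U^\dagger-\sigma^n\ox\omega'}_1,
\]
the infimum being over $(L,M)$-ancillas, their states $\omega,\omega'$, and
conserving unitaries.
\end{definition}

With $L,M=o(n)$ these are the ancillas and the error criterion of
\cite{KBRLW}. A conserving unitary also commutes with commutators of the total
charges. This alone gives no macroscopic constraint, since $[A_j',A_k']$ could
have norm of order $L^2\gg n$. The next lemma gives a bound linear in $L$.

\begin{lemma}
\label{lem:hidden}
For every $(L,M)$-ancilla and $X\in\g$ there is a Hermitian $X'$ on $K$ with
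$\norm{X'}\le C|X|L$, such that every conserving unitary commutes with
$X^{(n)}+X'$.
\end{lemma}
\begin{proof}
Let $\mathcal V$ be the set of Hermitian $X$ for which such an $X'$ exists
with $\norm{X'}\le C_XL$, where $C_X$ is independent of $n$ and of the
ancilla. It is a real vector space containing the $A_j$. Conserving unitaries
commute with $\exp it(A_j^{(n)}+A_j')$, and conjugation by this operator maps
$X^{(n)}+X'$ to
\[
  (e^{itA_j}Xe^{-itA_j})^{(n)}+e^{itA_j'}X'e^{-itA_j'}.
\]
The norm of the ancilla term is unchanged. So $\mathcal V$ is invariant under
conjugation by $e^{itA_j}$ and, being finite-dimensional, under
$i[A_j,\cdot]$. Hence $\g\subset\mathcal V$. Expanding $X$ in a basis of $\g$
gives $C_X\le C|X|$.
\end{proof}

\begin{definition}
A sequence of states $\rho^n$ has \emph{width} $w_n$ if, in the state
$\rho^n$, the variances of $-\ln\rho^n$ and of all $X^{(n)}$ with $X\in\g$,
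$|X|\le1$, are at most $w_n^2$. It is \emph{concentrated} if it has width
$o(n)$. The \emph{discrepancy} of two sequences is
\[
  \Delta_n=|S(\rho^n)-S(\sigma^n)|
   +\max_{X\in\g,\,|X|\le1}|\Tr(\rho^n-\sigma^n)X^{(n)}|.
\]
\end{definition}

Product states $\rho_1\ox\cdots\ox\rho_n$ have width $O(\sqrt n)$, and so do
products of blocks of bounded length. The marginals of a translation-ergodic
state of a spin chain are also concentrated. For the charges this is
ergodicity. The variable $-\frac1n\ln\rho^n$ converges in probability by the
quantum Shannon--McMillan theorem \cite{BKSS}, and hence in $L^2$, because
$\Pr\{-\ln\rho^n>n\ln d+t\}\le e^{-t}$.

\begin{theorem}[Exact AET]
\label{thm:AET}
Let $\rho^n$ and $\sigma^n$ have width $w_n=o(n)$. There exist $L_n,M_n=o(n)$
with $\eps_n(L_n,M_n)\to0$ if and only if $\Delta_n=o(n)$. In that case all
sublinear $L_n,M_n\gg\sqrt n+w_n+\Delta_n$ suffice, and one can take
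$\omega'=\omega$.
\end{theorem}

The \emph{proof} is in Appendix~\ref{app:AET}. The criterion of \cite{KBRLW}
involves only the entropy and the $A_j$ themselves, so the question posed
there has the following answer.

\begin{corollary}
\label{cor:closed}
Equality of the rates of entropy and of $A_1,\ldots,A_c$ characterizes
exactly conserving convertibility of all sequences of product states if and
only if $\g\subset\operatorname{span}_{\mathbb R}\{\1,A_1,\ldots,A_c\}$.
\end{corollary}
\begin{proof}
If the inclusion holds, equality of these rates means $\Delta_n=o(n)$.
Otherwise some $X\in\g$ has a component $Z\ne0$ orthogonal to the span. For
small $t>0$ the states $\1/d\pm tZ$ agree on all $A_j$ and differ on $X$.
Write each as a uniform mixture of $d$ pure states
\cite[proof of Lemma~1]{KBRLW}, and form a product sequence by cycling through
these. The two sequences have zero entropy and equal rates of the $A_j$, but
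$\Delta_n$ is of order $n$.
\end{proof}

The inclusion holds for commuting charges and for the three components of
spin. It fails for a qubit with charges $\sigma_x,\sigma_y$. There
$\ket0^{\ox n}$ and $\ket1^{\ox n}$ are equivalent in the sense of
\cite{KBRLW}, whereas Lemma~\ref{lem:hidden} with $X=\sigma_z$ gives
$\eps_n(L,M)=1$ for all $L<n/C$.

\medskip
For the rest of this section let $\rho^n=\rho^{\ox n}$ and
$\sigma^n=\sigma^{\ox n}$. Write $\rho\sim\sigma$ if $S(\rho)=S(\sigma)$ and
$\Tr\rho X=\Tr\sigma X$ for all $X\in\g$. The cost of the conversion depends
on the varentropy $V(\rho)=\Tr\rho(\ln\rho)^2-S(\rho)^2$ and on the
\emph{modular two-point function}
\begin{equation}
  \Gamma_\rho(X,Y;p)=\Tr\rho^{1-p}X\rho^{p}Y,
  \qquad X,Y\in\g,\quad 0\le p<1,
\end{equation}
where $\rho^0=\1$ also for singular $\rho$.

\begin{theorem}[Optimal error]
\label{thm:error}
Let $\rho\sim\sigma$.
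\begin{enumerate}
\item For all $L,M\le n$,
\[
  \eps_n(L,M)\le Ce^{-L^2/(Cn)}+Ce^{-M^2/(Cn)}.
\]
This is achieved by an ancilla and a unitary that depend only on
$(n,L,M,S(\sigma))$, and a state $\omega$ that depends only on
$(n,L,M,\sigma)$.
\item There is a constant $C'$, depending also on $\rho$ and $\sigma$, such
that for all large $n$,
\begin{align*}
 \Gamma_\rho\ne\Gamma_\sigma&\ \Longrightarrow\
   \eps_n(L,M)\ge e^{-C'(1+L^2/n)}
   \quad\text{for all $M$ and all $L\le n/C'$},\\
 V(\rho)\ne V(\sigma)&\ \Longrightarrow\
   \eps_n(L,M)\ge e^{-C'(1+M^2/n)}
   \quad\text{for all $L$ and all $M\le n/C'$}.
\end{align*}
\end{enumerate}
In particular, if $\Gamma_\rho\ne\Gamma_\sigma$ or $V(\rho)\ne V(\sigma)$,
then $-\ln\eps_n(L,L)=\Theta(L^2/n)$ for $\sqrt n\ll L\ll n$.
\end{theorem}

\begin{remark}\normalfont
For spin $1$, the null vectors of $J_z$ and of $J_x$ have zero mean spin and
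different $\langle J_z^2\rangle$. The converse applies to them whether all
three components are conserved or only $J_z$. For a pure target, error $\eps$
on the marginal implies error at most $\sqrt\eps$ in
Definition~\ref{def:conserving}. Hence the order $L^2/n$ is also optimal when
the ancilla is discarded, as it is in \cite{SOF,BW}.
\end{remark}

The obstruction $\Gamma_\rho\ne\Gamma_\sigma$ is the only one at the scale
$L\approx\sqrt n$.

\begin{theorem}[Second-order AET]
\label{thm:second}
For any states $\rho,\sigma$ of $Q$, the following are equivalent.
\begin{enumerate}
\item $\eps_n(L_n,M_n)\to0$ for some $L_n=O(\sqrt n)$ and $M_n=o(n)$.
\item $\rho\sim\sigma$ and $\Gamma_\rho=\Gamma_\sigma$.
\item For every $M_n\gg\sqrt n$ there is $L_n=o(\sqrt n)$ such that
$\eps_n(L_n,M_n)\to0$, even with $\omega'=\omega$.
\end{enumerate}
\end{theorem}

For a single charge, point 2 says that entropy, mean, variance and all
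Wigner--Yanase--Dyson skew informations agree. These data are closely related
to those of \cite{YT,KPT}. Here they classify reversible transformations that
lose no copies and return a sublinear ancilla. The \emph{proofs} of the two
theorems are in Appendices~\ref{app:error} and \ref{app:second}.

\section{Asymptotic thermodynamics under exact conservation}
\label{sec:thermo}
Following \cite{Guryanova,KBRLW}, we consider a work system $S$, a bath $B$
and one battery per charge. Each total charge is the sum of the charges of
these parts. A sequence is \emph{regular} if its entropy and charges per copy
converge, and $\Delta s$ and $\Delta A_j$ denote the changes of these limits.

\subsection{Batteries and the first law}
In \cite{KBRLW}, the $j$-th battery has a single non-zero charge operator
$A_{W_j}$. Such batteries cannot store spin when conservation is exact.

\begin{corollary}
\label{cor:nogo}
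Let the charge algebra $\g_{SB}$ of $SB$ be semisimple, and let $A_{W_j}$ be
the only non-zero charge of the $j$-th battery. Then a conserving unitary with
an $(L,M)$-ancilla changes the expectation of $A_{W_j}^{(n)}$ by at most $CL$.
Thus sublinear ancillas permit no work extraction at a non-zero rate.
\end{corollary}
\begin{proof}
The battery operators commute with each other and with $SB$, so they drop out
of all nested commutators of the total charges. These commutators span
$i[\g_{SB},\g_{SB}]=\g_{SB}$. The total charge algebra therefore contains the
$j$-th charge of $SB$, and by subtraction $A_{W_j}$. Apply
Lemma~\ref{lem:hidden}.
\end{proof}

Separate storage is possible if it is required of expectation values, an idea
pursued for single systems in \cite{Popescu}. Assume from now on that the
charges of $S$ and $B$ close under $i[\cdot,\cdot]$ with the same structure
constants, and that $\1,A_{B_1},\ldots,A_{B_c}$ are linearly independent. An
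\emph{exact work transformation with rates $W_j$} is a conversion with
sublinear ancillas and vanishing error, with the following properties. The
batteries start and end in pure tensor power states. The $j$-th battery gains
$W_j$ of the $j$-th charge per copy, and its other charges have expectation
zero before and after.

\begin{theorem}[First Law]
\label{thm:first}
Two regular concentrated sequences on $SB$ are related, for suitable
batteries, by an exact work transformation with rates $W_j$ if and only if
$\Delta s_{SB}=0$ and $W_j=-\Delta A_{S_j}-\Delta A_{B_j}$ for all $j$.
\end{theorem}
\begin{proof}
Necessity follows from Theorem~\ref{thm:AET}. For sufficiency, the charges
$A_{B_j}\oplus(-\overline{A_{B_j}})$ on $B\oplus\overline B$ have the given
structure constants. Their expectation vectors form a symmetric convex set
spanning $\mathbb R^c$, which thus contains a ball around $0$. Take enough
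copies of this system, together with an uncharged purifying system, as the
$j$-th battery. It has pure states with expectation vectors $0$ and $W_je_j$.
The total charges span their own charge algebra, so $\Delta_n=o(n)$ and
Theorem~\ref{thm:AET} applies.
\end{proof}

\subsection{The second law}
Let the bath consist of $R$ copies of
$\tau\propto\exp(-\sum_j\beta_jA_{B_j})$ per work system. Write
$\Delta\widetilde F_S=\sum_j\beta_j\Delta A_{S_j}-\Delta s_S$ for the change
of free entropy. Given Theorem~\ref{thm:first}, the argument of \cite{KBRLW}
carries over.

\begin{corollary}[Second Law]
Let $S$ start and end in regular sequences of product states. Every exact work
transformation obeys $\sum_j\beta_jW_j\le-\Delta\widetilde F_S$. All rates
that satisfy the strict inequality are achievable for large enough $R$.
\end{corollary}
\begin{proof}
By conservation and subadditivity of entropy, the entropy rate of the bath
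grows by at least $-\Delta s_S$. Since $\tau$ minimizes the free entropy, it
grows by at most $-\sum_j\beta_j(\Delta A_{S_j}+W_j)$. This is the inequality.

For achievability, each elementary bath must shift its charges by
$-(\Delta A_{S_j}+W_j)/R$ and end with entropy $S(\tau)-\Delta s_S/R$. The
maximal entropy at the shifted charges is
$S(\tau)-\sum_j\beta_j(\Delta A_{S_j}+W_j)/R+O(R^{-2})$. For large $R$ the
required entropy lies between $0$ and this maximum, and every such value is
realized by a product sequence \cite[Lemma~1]{KBRLW}. Now apply
Theorem~\ref{thm:first}.
\end{proof}

\section{Discussion}
\label{sec:discussion}
Under exact conservation, the macrostates are the points of the phase diagram
of the whole charge algebra. When the charges already form a Lie algebra, the
approximate theory of \cite{KBRLW} thus predicts the correct equivalence
classes, although its batteries have to be modified. For identical copies
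these classes emerge as soon as the ancilla is much larger than $\sqrt n$.
When its charges are only of order $\sqrt n$, each class splits according to
the modular two-point function.

Some questions remain. Theorem~\ref{thm:error} fixes the order of the error
exponent but not its constant, and it covers only identical copies. In
Theorem~\ref{thm:second} we do not know how far below $\sqrt n$ the charges of
the ancilla can be taken. We have also not considered the locality or the
circuit complexity of the conserving unitaries.

\appendix

\section{Auxiliary definitions and facts}
\label{app:facts}
We use the following standard facts.
\begin{itemize}
\item For states $\alpha,\beta$ and $0<p\le1$,
$\norm{\alpha^p-\beta^p}_{1/p}\le\norm{\alpha-\beta}_1^p$ \cite{Ando}. Their
ordered spectra are at $\ell^1$-distance at most $\norm{\alpha-\beta}_1$
\cite{Bhatia}.
\item For $\alpha\ge0$ with $\Tr\alpha\le1$ and a projector $P$,
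$\norm{\alpha-P\alpha P}_1\le2\sqrt{\Tr\alpha(\1-P)}$ (gentle operator lemma
\cite{Winter}).
\item There is an absolute constant $\theta>0$ with this property. If $H$ is
holomorphic on $|z|\le2r$, with $|H|\le N$ there and $|H|\le\eta$ on
$[-2r,2r]$, where $\eta\le1\le N$, then $|H|\le\eta^\theta N$ on $|z|\le r$.
This is the two-constants theorem on the two half discs \cite{Ransford}.
\item If $\pi$ is a unital representation of a C*-algebra $\mathfrak A$, the
image of the unit ball of $\mathfrak A$ is strong-$*$ dense in the unit ball
of $\pi(\mathfrak A)''$, and likewise for matrices over $\mathfrak A$
(Kaplansky's theorem \cite{Takesaki}).
\end{itemize}

Let $G$ be the closure in $U(d)$ of the group generated by $e^{i\g}$. The
algebra $\g$ is the sum of its centre and a semisimple part, and the latter
generates a compact group. Hence the Hermitian generators of $G$ form an
algebra $\g\oplus\mathfrak t$ with $\mathfrak t$ central. The summand
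$\mathfrak t$ occurs when central charges have incommensurate spectra.

Every unitary representation of $G$ carries charges, namely the images of the
$A_j$; we use the same letter for a generator and its image. For an
orthonormal basis $X_1,\ldots,X_m$ of $\g$, the Casimir operator
$\mathcal C=\sum_aX_a^2$ commutes with $G$, and $X^2\le|X|^2\mathcal C$. Thus
\begin{equation}
  \label{eq:casimir}
  \norm{A_j}\le L\quad\text{on the spectral subspace }
  \{\mathcal C\le\ell^2\},\qquad \ell:=L/\max_j|A_j|.
\end{equation}

The first lemma allows us to work with contractions in place of unitaries.

\begin{lemma}[Completion]
\label{lem:completion}
Let $T$ be a contraction on a finite-dimensional space that commutes with a
family of Hermitian operators. There is a unitary $U$ commuting with the
family such that
$\frac12\norm{Uxx^\dagger U^\dagger-yy^\dagger}_1\le4\sqrt\eta$ whenever
$\norm x_2=\norm y_2=1$ and either
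\[
  \text{(a) }\ \norm{TxT'-y}_2\le\eta\ \text{ for some contraction }T',
  \qquad\text{or}\qquad
  \text{(b) }\ \norm{Txx^\dagger T^\dagger-yy^\dagger}_1\le\eta .
\]
Here $x$ and $y$ may be rectangular matrices of equal shape.
\end{lemma}
\begin{proof}
The commutant of the family is a direct sum of matrix algebras, so it contains
a unitary $U$ with $T=U|T|$. Since $(\1-|T|)^2\le\1-|T|^2$, we have
$\norm{(U-T)x}_2^2\le1-\norm{Tx}_2^2$. Assume $\eta\le1$. In case (b) the
right hand side is at most $\eta$. In case (a) it is at most $2\eta$, and in
the same way $\norm{x(U'-T')}_2^2\le2\eta$ for a unitary polar factor $U'$ of
$T'$; hence $\norm{UxU'-y}_2\le\eta+2\sqrt{2\eta}$. Both claims now follow
from $\norm{aa^\dagger-bb^\dagger}_1\le\norm{a-b}_2(\norm a_2+\norm b_2)$.
\end{proof}

The second lemma adapts the embezzling states of van Dam and Hayden
\cite{vDH}, $\mu_N=\sum_{i=1}^N\kb ii/(iH_N)$ with $H_N=\sum_{i=1}^N1/i$. Call
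a sequence of operators \emph{$(S_n,h_n)$-flat} if it is within
Hilbert--Schmidt distance $o(1)$ of operators of rank at most $e^{S_n+h_n}$
and squared operator norm $O(e^{-S_n+h_n})$. Flatness is preserved under left
and right multiplication by uniformly bounded operators. By Chebyshev's
inequality, $\sqrt{\rho^n}$ is $(S_n,h_n)$-flat if $\rho^n$ has width $w_n$
and $h_n\gg w_n+|S(\rho^n)-S_n|$.

\begin{lemma}[Embezzling]
\label{lem:embezzle}
Let $x_n,y_n$ be $(S_n,h_n)$-flat operators on the same space, whose
Hilbert--Schmidt norms have a common finite limit. If $\ln N\gg1+h_n$, there
are unitaries $V,V'$ with
$\norm{V(x_n\ox\sqrt{\mu_N})V'-y_n\ox\sqrt{\mu_N}}_2\to0$.
\end{lemma}
\begin{proof}
The claim is trivial if the limit is zero. Otherwise pass to the approximants
and normalize them. After increasing $h=h_n$ by a constant, $xx^\dagger$ and
$yy^\dagger$ are states of rank at most $e^{S+h}$ and norm at most $e^{-S+h}$.
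Let $\nu_1\ge\nu_2\ge\cdots$ be the spectrum of $xx^\dagger\ox\mu_N$. An
eigenvalue $\lambda$ of $xx^\dagger$ contributes at most $\lambda/(tH_N)$
entries that are $\ge t$, so $\nu_j\le1/(jH_N)$. Therefore
$\nu_j\le\bar\nu_j$, where $\bar\nu_j=\min\{e^{-S+h},1/j\}/H_N$ for
$j\le Ne^{S+h}$ and $\bar\nu_j=0$ otherwise. The spectrum $\nu'$ of
$yy^\dagger\ox\mu_N$ obeys the same bound. Comparison with an integral gives
$\sum_j\bar\nu_j\le(1+2h+\ln N)/H_N$, whence
\[
  \sum_j\Bigl(\sqrt{\nu_j}-\sqrt{\nu_j'}\Bigr)^2\le\sum_j|\nu_j-\nu_j'|
  \le2\Bigl(\sum_j\bar\nu_j-1\Bigr)\le\frac{2(1+2h)}{\ln N}.
\]
Choose $V,V'$ to align the singular value decompositions.
\end{proof}

\section{A reference frame with small charges}
\label{app:frame}
An ideal frame $L^2(G)$ turns any operation into a symmetric one
\cite{KMP,BRS}. We truncate this well-known construction. A frame with charges
of size $L$ resolves group elements only to precision about $1/L$. This is too
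coarse for general operations on $n\gg L$ systems, but it suffices if the
operation is insensitive to such misalignments on the state at hand.

\begin{lemma}
\label{lem:frame}
Let $n$ be large, $\delta$ small and $0<L\le n$. There are a system
$\mathcal R$ with $\dim\mathcal R\le n^C$ and charges of norm at most $L$, and
a pure state $f$ of $\mathcal R$, with the following property. Let
$\alpha,\beta$ be states and $T,T'$ contractions on
$\mathcal H=Q^{\ox n}\ox\mathbb C^N$, where $\mathbb C^N$ is uncharged, such
that
\begin{equation}
  \label{eq:robust}
  \norm{Te^{iX^{(n)}}\sqrt\alpha\,T'-e^{iX^{(n)}}\sqrt\beta}_2\le\eta
  \qquad\text{for all }X\in\g,\ |X|\le\delta .
\end{equation}
Then some conserving unitary satisfies
\[
  \norm{U(\alpha\ox f)U^\dagger-\beta\ox f}_1
  \le C\Bigl(\eta+\frac1{\delta L}+\frac1n\Bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
We may assume that $\eta_0=1/(\delta L)+1/n$ is small, as the claim is
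otherwise trivial. Let $G$ act on $L^2(G)$ by left translation. Near the
identity use the coordinates $e^{i(X+Y)}$ with $X\in\g$ and $Y\in\mathfrak t$.
Fix a smooth function $\phi$ that is supported in $[-1,1]$ and equals $1$ near
$0$, and define a unit vector supported in this chart by
\[
  f_0(e^{i(X+Y)})\propto\phi(|X|/\delta)\,\phi(n^2|Y|).
\]
The Haar density is bounded above and below in the chart. Since $\mathfrak t$
is central, generators in $\g$ act as smooth vector fields in the variable $X$
only, and generators in $\mathfrak t$ in the variable $Y$ only. With
$\mathcal C'$ the Casimir operator of $\mathfrak t$, this gives
$\langle f_0|\mathcal C|f_0\rangle\le C\delta^{-2}$ and
$\langle f_0|\mathcal C'|f_0\rangle\le Cn^4$.

Let $P$ project onto
$\mathcal R=\{\mathcal C\le\ell^2,\ \mathcal C'\le n^6\}$. This subspace is
$G$-invariant, and its charges obey Eq.~(\ref{eq:casimir}). Its dimension is
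at most $n^C$ by Weyl's law for the Laplacian $\mathcal C+\mathcal C'$. Put
$\ket f=Pf_0/\norm{Pf_0}$. Markov's inequality yields
$\norm{\ket f-f_0}\le C\eta_0$.

Let $\pi(g)=g^{\ox n}\ox\1$, and define a contraction on $L^2(G;\mathcal H)$
by
\[
  (\widehat T\psi)(g)=\pi(g)T\pi(g)^\dagger\psi(g).
\]
It commutes with the joint action $(k\psi)(g)=\pi(k)\psi(k^{-1}g)$ of $G$. On
the support of $f_0$ we have $\norm{e^{iY^{(n)}}-\1}\le1/n$, so
Eq.~(\ref{eq:robust}) gives
$\norm{\pi(g)T\pi(g)^\dagger\sqrt\alpha\,T'-\sqrt\beta}_2\le\eta+2/n$ there.
Integrate the square against $|f_0|^2$, replace $f_0$ by $\ket f$, and apply
$P$:
\[
  \norm{P\widehat TP(\sqrt\alpha\ox\ket f)T'-\sqrt\beta\ox\ket f}_2
  \le\eta+C\eta_0 .
\]
The contraction $P\widehat TP$ on $\mathcal H\ox\mathcal R$ commutes with $G$,
hence with the total charges. Apply Lemma~\ref{lem:completion}(a).
\end{proof}

\section{Proof of the exact AET Theorem~\ref{thm:AET}}
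\label{app:AET}
We begin with the \emph{only if} part. Consider a conversion with an
$(L,M)$-ancilla and error $\eps$. For $|X|\le1$, Lemma~\ref{lem:hidden} and
the Fannes--Audenaert inequality \cite{Audenaert} give, respectively,
\begin{align*}
  |\Tr(\rho^n-\sigma^n)X^{(n)}|&\le2CL+2\eps(n+CL),\\
  |S(\rho^n)-S(\sigma^n)|&\le M+\eps(n\ln d+M)+\ln2 .
\end{align*}
Both bounds are $o(n)$ if $L,M=o(n)$ and $\eps\to0$.

For the \emph{if} part, put $u=\sqrt n+w_n+\Delta_n$ and let
$u\ll L,M\ll n$. Choose
\[
  h=\sqrt{uM},\qquad N=\lfloor e^{M/2}\rfloor,\qquad \delta=1/\sqrt{uL},
\]
and set $\alpha=\rho^n\ox\mu_N$ and $\beta=\sigma^n\ox\mu_N$. Both
$\sqrt{\rho^n}$ and $\sqrt{\sigma^n}$ are $(S(\rho^n),h)$-flat, so
Lemma~\ref{lem:embezzle} provides unitaries with
$\norm{V\sqrt\alpha V'-\sqrt\beta}_2\to0$.

A small group element multiplies both square roots by nearly the same phase.
Indeed, let $|X|\le\delta$ and $\vartheta=\Tr\rho^nX^{(n)}$. Then
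\[
  \norm{(e^{iX^{(n)}}-e^{i\vartheta})\sqrt\beta}_2
  \le\norm{(X^{(n)}-\vartheta)\sqrt{\sigma^n}}_2
  \le\delta(w_n+\Delta_n)\le\delta u,
\]
and the same bound holds for $\alpha$. Hence Eq.~(\ref{eq:robust}) holds with
$T=V$, $T'=V'$ and $\eta=2\delta u+o(1)\to0$. Since $\delta L\to\infty$,
Lemma~\ref{lem:frame} gives a conversion with vanishing error and
$\omega=\omega'=\mu_N\ox f$. The log-dimension of the ancilla is at most
$M/2+C\ln n\le M$ for large $n$. \qed

\section{Proof of the error bounds of Theorem~\ref{thm:error}}
\label{app:error}

\subsection{Achievability}
Like Biswas and Winter \cite{BW}, we split off a common maximally mixed factor
and swap the remainder with the ancilla. For commuting charges, the extensive
part of the charge can be removed from the remainder by subtracting a
constant. This is incompatible with non-trivial commutation relations. Instead
we cancel it against a system in the conjugate representation, and truncate
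the two together.

We may assume that $M\ge\sqrt n$ and that $n$ is large, since otherwise the
bound is trivial for large $C$. Put $w=M/4$ and $s=S(\rho)=S(\sigma)$.

\emph{Step 1: the maximally mixed factor.} By Schur--Weyl duality,
$Q^{\ox n}=\bigoplus_\lambda V_\lambda\ox\mathbb C^{m_\lambda}$, where all
operators $Z^{\ox n}$ act only on the $V_\lambda$, and
$\sum_\lambda\dim V_\lambda\le(n+1)^{d^2}$. Let
$\Lambda=\{\lambda:|\ln m_\lambda-ns|\le w\}$.

In the state $\rho$, the variable $\xi=-\ln\rho\ge0$ has
$\mathbb Ee^\xi\le d$. Hence $\ln\mathbb Ee^{t(\xi-s)}\le Ct^2$ for
$|t|\le\frac12$. By Chernoff's bound, the eigenvalues of $\rho^{\ox n}$
outside $[e^{-ns-w/2},e^{-ns+w/2}]$ have total weight at most
$2e^{-w^2/(Cn)}$. Blocks with $m_\lambda>e^{ns+w}$ contain only such
eigenvalues, because their eigenvalues are at most $1/m_\lambda$. In blocks
with $m_\lambda<e^{ns-w}$, the remaining eigenvalues weigh at most
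$(n+1)^{d^2}e^{-w/2}$ in total.

Let $D=\lceil e^{ns-2w}\rceil$ and
$E=\bigoplus_{\lambda\in\Lambda}V_\lambda\ox
\mathbb C^{\lfloor m_\lambda/D\rfloor}$, so that
$\dim E\le(n+1)^{d^2}e^{3w}$. Embedding the multiplicity spaces gives an
isometry $J:E\ox\mathbb C^D\to Q^{\ox n}$ that intertwines $G$, with
$\mathbb C^D$ uncharged. Its range misses at most a fraction
$(D-1)/m_\lambda\le e^{-w}$ of each block in $\Lambda$. Therefore
\begin{equation}
  \label{eq:normal}
  JJ^\dagger\rho^{\ox n}=J(\widetilde\rho\ox\1/D)J^\dagger\le\rho^{\ox n},
  \qquad \Tr\widetilde\rho\ge1-\eps_1,\qquad \eps_1=Ce^{-w^2/(Cn)},
\end{equation}
for some $\widetilde\rho\ge0$ on $E$. Here $\sqrt n/4\le w\le n$ was used to
absorb the polynomial. The same $J$ gives $\widetilde\sigma$.

\emph{Step 2: cancelling the charge.} Let
$F=\operatorname{Sym}^n(\overline Q\ox\mathbb C^d)$, on which $g\in G$ acts as
$(\overline g\ox\1)^{\ox n}$. Let $\chi$ be the $n$-th tensor power of a
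purification of $\overline\sigma$, a state on $F$. The ancilla is the subspace
$K=\{\mathcal C\le\ell^2\}$ of $E\ox F$, with projector $P$. Since
$\dim F\le(n+1)^{d^2}$, it is an $(L,M)$-ancilla.

For $X\in\g$ with $|X|=1$, Eq.~(\ref{eq:normal}), the equality
$\Tr\rho X=\Tr\sigma X$ and Hoeffding's lemma give
\[
  \Tr(\widetilde\rho\ox\chi)e^{tX}
  \le\bigl(\Tr\rho e^{tX}\,\Tr\sigma e^{-tX}\bigr)^n\le e^{nt^2}.
\]
To pass from single charges to $\mathcal C$, average over the unit sphere of
$\g$. In every finite-dimensional representation,
\[
  \int e^{tX}dX=\int\cosh(tX)\,dX\ge\cosh\bigl(t\sqrt{\mathcal C/m}\bigr),
  \qquad m=\dim\g .
\]
Indeed, the average commutes with $G$, so on an irreducible subspace it equals
its normalized trace. Jensen's inequality applies to that trace, because
$x\mapsto\cosh(t\sqrt x)$ is convex and $\int X^2dX=\mathcal C/m$. Markov's
inequality with $t=\ell/(2n\sqrt m)$ now yields
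\[
  \Tr(\widetilde\rho\ox\chi)(\1-P)\le\eps_2:=2e^{-\ell^2/(4mn)},
\]
and likewise for $\widetilde\sigma$.

\emph{Step 3: the swap.} We may assume $\eps_1+\eps_2<1$. Let $\omega$ and
$\omega'$ be the normalizations of $P(\widetilde\sigma\ox\chi)P$ and
$P(\widetilde\rho\ox\chi)P$. By the gentle operator lemma they are within
$C\sqrt{\eps_1+\eps_2}$ of $\widetilde\sigma\ox\chi$ and
$\widetilde\rho\ox\chi$. Let $\mathbb F$ exchange the two copies of $E$ in
$(E\ox\mathbb C^D)\ox(E\ox F)$, and put
\[
  T=(J\ox P)\,\mathbb F\,(J^\dagger\ox P).
\]
This contraction on $Q^{\ox n}\ox K$ commutes with $G$ and depends only on
$(n,L,M,s)$. Up to errors $C\sqrt{\eps_1+\eps_2}$ in trace norm,
\[
  T(\rho^{\ox n}\ox\omega)T^\dagger
  \approx J(\widetilde\sigma\ox\1/D)J^\dagger\ox P(\widetilde\rho\ox\chi)P
  \approx\sigma^{\ox n}\ox\omega'.
\]
Lemma~\ref{lem:completion}(b) gives a conserving unitary, determined by $T$,
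with error $C(\eps_1+\eps_2)^{1/4}$. This proves point 1. \qed

\subsection{Converse}
We compare characteristic functions, a standard tool for symmetric unitaries
\cite{MS}. The varentropy statement is akin to the $\sqrt n$ bound for
entanglement dilution \cite{HW,HL}. The following lemma says that factors of
exponential type cannot repair a mismatch of Gaussian widths; see \cite{PW}
for a related estimate.

\begin{lemma}
\label{lem:analytic}
Let $a,b$ be entire functions with $a(0)=b(0)=1$,
$a'(0)=b'(0)\in i\mathbb R$ and $a''(0)\ne b''(0)$. There is $C'=C'(a,b)$ with
the following property. If $\sqrt n\le k\le n/C'$, and $F_1,F_2$ are
holomorphic on the unit disc with $F_1(0)=1$ and $|F_i(z)|\le e^{k|z|}$, then
\[
  \eta:=\sup_{-1<t<1}|a(t)^nF_1(t)-b(t)^nF_2(t)|\ge e^{-C'k^2/n}.
\]
\end{lemma}
\begin{proof}
Multiplying $a$ and $b$ by $e^{-a'(0)z}$ leaves $\eta$ unchanged, so assume
$a'(0)=0$. There are $\kappa\ne0$, $B$ and $r_0<1$ such that, for
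$|z|\le r_0$,
\[
  |\ln a(z)|,\ |\ln b(z)|\le B|z|^2,\qquad
  |\ln(b(z)/a(z))-\kappa z^2|\le|\kappa||z|^2/4 .
\]
Put $\gamma=1+24/|\kappa|$, $r=\gamma k/n$ and $u=nr^2$. Then $u\ge\gamma^2$
and $kr=u/\gamma$, and $2r\le r_0$ if $C'$ is large. The function
$H=a^nF_1-b^nF_2$ is bounded by $e^{(4B+3)u}$ on $|z|\le2r$.

Suppose that $\eta^\theta\le e^{-(5B+3+|\kappa|)u}$. By the two-constants
theorem, $|F_1-(b/a)^nF_2|\le e^{-|\kappa|u}$ on $|z|=r$. On one third of this
circle $\operatorname{Re}\kappa z^2\le-|\kappa|r^2/2$, and so
$|F_1|\le2e^{u/\gamma-|\kappa|u/4}$ there. On the rest,
$|F_1|\le e^{u/\gamma}$. Subharmonicity gives
\[
  0=\ln|F_1(0)|\le\frac u\gamma+\frac{\ln2}3-\frac{|\kappa|u}{12}
  \le\Bigl(\frac2\gamma-\frac{|\kappa|}{12}\Bigr)u<0,
\]
a contradiction. Since $u=\gamma^2k^2/n$, the claim follows.
\end{proof}

Consider any conversion with error $\eps$, and put
$\alpha=U(\rho^{\ox n}\ox\omega)U^\dagger$ and
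$\beta=\sigma^{\ox n}\ox\omega'$.

Suppose first that $\Gamma_\rho\ne\Gamma_\sigma$. Let
$a(z)=\Tr\rho^{1-p}e^{izX}\rho^pe^{izY}$, and define $b$ in the same way from
$\sigma$. Then $a'(0)=i\Tr\rho(X+Y)=b'(0)$ and
\[
  -a''(0)=\Tr\rho X^2+\Tr\rho Y^2+2\Gamma_\rho(X,Y;p).
\]
If $a''(0)=b''(0)$ for all $X,Y,p$, the choice $Y=0$ would give equal second
moments, and then $\Gamma_\rho=\Gamma_\sigma$. So we can fix $X,Y,p$ with
$a''(0)\ne b''(0)$. With $X',Y'$ from Lemma~\ref{lem:hidden}, define
\[
  \Phi_\alpha(t)=\Tr\alpha^{1-p}e^{it(X^{(n)}+X')}\alpha^pe^{it(Y^{(n)}+Y')}.
\]
As $U$ commutes with both exponentials, $\Phi_\alpha=a^nF_1$, where
$F_1(z)=\Tr\omega^{1-p}e^{izX'}\omega^pe^{izY'}$. Likewise
$\Phi_\beta=b^nF_2$, with $\omega'$ in place of $\omega$. H\"older's
inequality gives $|F_i(z)|\le e^{k|z|}$ for
$k=\max\{\sqrt n,C(|X|+|Y|)L\}$. Together with the first fact of
Appendix~\ref{app:facts}, it also gives
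$|\Phi_\alpha(t)-\Phi_\beta(t)|\le(2\eps)^{1-p}+(2\eps)^p$ for real $t$, the
second term being absent when $p=0$. Lemma~\ref{lem:analytic} yields the first
bound of point 2.

Suppose next that $V(\rho)\ne V(\sigma)$. Take $a(z)=\Tr\rho^{1+iz}$ and
$F_1(z)=\Tr\omega^{1+iz}$, with traces over the supports, and define $b,F_2$
from $\sigma,\omega'$. Then $a'(0)=b'(0)=-iS(\rho)$, $a''(0)\ne b''(0)$, and
$|F_i(z)|\le e^{M|z|}$ on the unit disc. For real $|t|<1$ the map
$x\mapsto x^{1+it}$ is $2$-Lipschitz on $[0,1]$, so
\[
  |a(t)^nF_1(t)-b(t)^nF_2(t)|=|\Tr\alpha^{1+it}-\Tr\beta^{1+it}|\le4\eps .
\]
Lemma~\ref{lem:analytic} with $k=\max\{\sqrt n,M\}$ yields the second bound.
\qed

\section{Proof of the second-order AET Theorem~\ref{thm:second}}
\label{app:second}
Clearly $3\Rightarrow1$, and $1\Rightarrow2$ follows from
Theorems~\ref{thm:AET} and \ref{thm:error}. For $2\Rightarrow3$ we have to
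verify Eq.~(\ref{eq:robust}) with $\delta$ an arbitrarily large multiple of
$1/\sqrt n$. At this scale the charges act as field operators of a Gaussian
system, as in the quantum central limit theorem \cite{GVV} and in local
asymptotic normality \cite{KG,YT}. We show that $\rho$ and $\sigma$ have the
same limit, move a finite part of it into a register, and convert what is
left by embezzling.

\emph{Step 1: common modes.} Let $\rho=\sum_a\lambda_aP_a$ with distinct
$\lambda_a\ge0$. For $X,Y$ in the complexification of $\g$ and $q\ge0$, put
\[
  \hat X=X-(\Tr\rho X)\1,\qquad
  X_q=\sum_{\lambda_a=q\lambda_b,\ \lambda_b>0}P_a\hat XP_b,\qquad
  c_q(X,Y)=\Tr\rho X_q^\dagger Y_q .
\]
Note that $c_q(X,X)=0$ only if $X_q=0$. For $X,Y\in\g$,
\[
  \Gamma_\rho(X,Y;p)-\Tr\rho X\,\Tr\rho Y=\sum_qq^p\,c_q(X,Y),
\]
with $0^0=1$. The functions $p\mapsto q^p$ are linearly independent on
$[0,1)$. So $\rho$ and $\sigma$ have the same forms $c_q$.

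For each $q<1$ choose a basis modulo the null space of $c_q$ that is
orthonormal for $(1-q)c_q$. List all these vectors as $Z_1,\ldots,Z_k$, with
parameters $q_1,\ldots,q_k$, and set $a_j^\dagger=(Z_j)_{q_j}$. The form $c_1$
is real and symmetric on $\g$. Choose $Y_1,\ldots,Y_r\in\g$ forming an
orthonormal basis modulo its null space, and set $z_l=(Y_l)_1$. These
operators have mean zero in $\rho$ and satisfy
\begin{equation}
\label{eq:modes}
\begin{gathered}
  \sqrt\rho\,a_j^\dagger=\sqrt{q_j}\,a_j^\dagger\sqrt\rho,\qquad
  [\sqrt\rho,z_l]=0,\\
  \langle a_ja_j^\dagger\rangle=\frac1{1-q_j},\qquad
  \langle a_j^\dagger a_j\rangle=\frac{q_j}{1-q_j},\qquad
  \langle z_l^2\rangle=1,
\end{gathered}
\end{equation}
while all other second moments vanish. For
$v=(x,t)\in\mathbb C^k\times\mathbb R^r$ let
\[
  B(v)=\sum_j(x_ja_j^\dagger+\overline{x_j}a_j)+\sum_lt_lz_l .
\]
For $X\in\g$, define $v(X)$ by $x_j=(1-q_j)c_{q_j}(Z_j,X)$ and
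$t_l=c_1(Y_l,X)$. Then $B(v(X))=X_1+\sum_{q<1}(X_q+X_q^\dagger)$, which
differs from $\hat X$ only by an operator supported on $\ker\rho$. Hence
\begin{equation}
  \label{eq:field}
  B(v(X))\sqrt\rho=\hat X\sqrt\rho .
\end{equation}
Using the same $Z_j$ and $Y_l$ for $\sigma$ gives the same relations and the
same map $v$.

\emph{Step 2: the common limit.} Let $\mathcal F$ be the Fock space of $k$
bosonic modes $a_j$, in the state
$\gamma=\bigotimes_j(1-q_j)q_j^{a_j^\dagger a_j}$. Let the $z_l$ be the
coordinates of $\mathbb R^r$, with the standard Gaussian measure. The algebra
$\mathcal N=L^\infty(\mathbb R^r;\mathcal B(\mathcal F))$ has the trace
$\mathbb E\Tr$, which defines a norm $\norm\cdot_2$.
Eq.~(\ref{eq:modes}) holds in this model, with $\gamma$ in place of $\rho$.

Let $\mathfrak A$ be the universal C*-algebra generated by unitaries
$\mathsf w_v$, $v\in\mathbb C^k\times\mathbb R^r$, without relations. It has
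the representations
\[
  \pi_n^\rho(\mathsf w_v)=e^{iB(v)^{(n)}/\sqrt n}\ \text{ on }Q^{\ox n},
  \qquad \pi_\infty(\mathsf w_v)=e^{iB(v)}\in\mathcal N,
\]
and similarly $\pi_n^\sigma$. The Weyl operators and characters generate
$\mathcal N$, that is, $\pi_\infty(\mathfrak A)''=\mathcal N$. We claim that
for all $\mathsf x,\mathsf y\in\mathfrak A$,
\begin{equation}
  \label{eq:clt}
  \Tr\sqrt{\rho^{\ox n}}\,\pi_n^\rho(\mathsf x)
     \sqrt{\rho^{\ox n}}\,\pi_n^\rho(\mathsf y)
  \longrightarrow
  \mathbb E\Tr\sqrt\gamma\,\pi_\infty(\mathsf x)
     \sqrt\gamma\,\pi_\infty(\mathsf y).
\end{equation}
For words $\mathsf x,\mathsf y$ the left hand side factorizes, and Taylor
expansion gives $(1-\mathcal Q/n+O(n^{-3/2}))^n$. Here $\mathcal Q$ is a fixed
combination of terms $\Tr\rho B(v)B(v')$ and
$\Tr\sqrt\rho B(v)\sqrt\rho B(v')$, all determined by Eq.~(\ref{eq:modes}). On
the right hand side, $\sqrt\gamma$ is a product of two-mode squeezed vacua and
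hence a centred Gaussian vector. So that side is the exponential of its own
second-order term, which is $e^{-\mathcal Q}$. Both sides of
Eq.~(\ref{eq:clt}) are bilinear forms of norm at most $1$, so the convergence
extends to $\mathfrak A$.

Consequently, the Hilbert--Schmidt norm of any fixed finite sum
$\sum_i\pi_n^\rho(\mathsf x_i)\sqrt{\rho^{\ox n}}\pi_n^\rho(\mathsf y_i)$
converges to the norm of its Gaussian counterpart. The same is true for
$\sigma$.

\emph{Step 3: finitely many group elements.} Fix a radius $r_*$ and $\eta>0$.
For $X\in\g$ with $|X|\le r_*$, put
\[
  \xi_X^\rho=e^{i\hat X^{(n)}/\sqrt n}\sqrt{\rho^{\ox n}},\qquad
  \xi_X=\pi_\infty(\mathsf w_{v(X)})\sqrt\gamma,
\]
and define $\xi_X^\sigma$ likewise. By Eq.~(\ref{eq:field}) and Taylor
expansion, the inner product of $\xi_X^\rho$ and
$\pi_n^\rho(\mathsf w_{v(X)})\sqrt{\rho^{\ox n}}$ is $(1+O(n^{-3/2}))^n$. So
these unit vectors differ by $o(1)$.

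The smooth function $\varphi(X,Y)=\Tr\rho e^{-i\hat X}e^{i\hat Y}$ equals $1$
on the diagonal and has zero derivative at the origin. Hence
$|1-\varphi(X,Y)|\le C(|X|+|Y|)|X-Y|$ near the origin, and
\[
  \norm{\xi_X^\rho-\xi_Y^\rho}_2^2
  \le2n\,|1-\varphi(X/\sqrt n,Y/\sqrt n)|\le Cr_*|X-Y| .
\]
We can thus fix a finite net $\mathcal X$ in the ball, independent of $n$,
such that moving $X$ to the nearest point of $\mathcal X$ changes $\xi_X^\rho$
and $\xi_X^\sigma$ by at most $\eta$.

\emph{Step 4: a finite register.} Simple functions are dense in $L^2$. Hence
there are a finite set $I\ni0$ of Fock basis vectors, a finite partition of
$\mathbb R^r$ with indicator functions $1_y$, and $I\times I$ matrices
$b_y(X)$, such that $\norm{\xi_X-\sum_yb_y(X)1_y}_2\le\eta$ for all
$X\in\mathcal X$. Let $J$ be the column with entries
$J_{iy}=\kb0i\,1_y\in\mathcal N$, $i\in I$. Then $J^\dagger J$ is the
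projector onto the span of $I$. With $\gamma_0=\langle0|\gamma|0\rangle>0$,
put
\[
  \zeta_y=\gamma_0^{-1/2}J_{0y}\sqrt\gamma\,J_{0y}^\dagger ,
\]
which equals $\kb00\,1_y$. For $X\in\mathcal X$ we obtain
\begin{equation}
  \label{eq:register}
  \Bigl\lVert J\xi_XJ^\dagger-\sum_yb_y(X)\ox\kb yy\ox\zeta_y\Bigr\rVert_2
  <2\eta,\qquad
  \norm{J^\dagger J\xi_XJ^\dagger J-\xi_X}_2<2\eta .
\end{equation}
With $\zeta_y$ regarded as a function of $J$, both expressions are strong-$*$
continuous on the unit ball. By Kaplansky's theorem we can therefore replace
$J$ by $\pi_\infty(\mathsf J)$, where $\mathsf J$ is a column over
$\mathfrak A$ of norm at most $1$. Define
\[
  J^\rho=\pi_n^\rho(\mathsf J),\qquad
  \zeta_y^\rho=\gamma_0^{-1/2}J_{0y}^\rho\sqrt{\rho^{\ox n}}
               J_{0y}^{\rho\dagger}.
\]
By Steps 2 and 3, Eq.~(\ref{eq:register}) holds for
$(J^\rho,\xi_X^\rho,\zeta_y^\rho)$ when $n$ is large. It holds for $\sigma$ as
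well, with the same matrices $b_y(X)$.

\emph{Step 5: conclusion.} Let $N=\lfloor e^{M_n/2}\rfloor$ and
$\sqrt n\ll h_n\ll M_n$. The operators $\zeta_y^\rho$ and $\zeta_y^\sigma$ do
not depend on $X$. They are $(nS(\rho),h_n)$-flat, and by Step 2 their norms
have the same limit. Lemma~\ref{lem:embezzle} gives unitaries $V_y,V_y'$ that
take $\zeta_y^\rho\ox\sqrt{\mu_N}$ to $\zeta_y^\sigma\ox\sqrt{\mu_N}$ up to
$o(1)$. Define the contractions
\[
  T=J^{\sigma\dagger}\Bigl(\sum_y\1\ox\kb yy\ox V_y\Bigr)J^\rho,\qquad
  T'=J^{\rho\dagger}\Bigl(\sum_y\1\ox\kb yy\ox V_y'\Bigr)J^\sigma .
\]
Use the first inequality of Eq.~(\ref{eq:register}) for $\rho$, and then both
inequalities for $\sigma$. For $X\in\mathcal X$ this gives
\[
  \norm{T(\xi_X^\rho\ox\sqrt{\mu_N})T'-\xi_X^\sigma\ox\sqrt{\mu_N}}_2
  \le6\eta+o(1).
\]
By the choice of the net, the bound $8\eta+o(1)$ holds uniformly for
$|X|\le r_*$. Since $\Tr\rho X=\Tr\sigma X$, replacing $\hat X$ by $X$
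multiplies both terms by the same phase. This is Eq.~(\ref{eq:robust}) with
$\delta=r_*/\sqrt n$.

For any fixed $\lambda>0$, Lemma~\ref{lem:frame} now gives conversions with
$\omega=\omega'=\mu_N\ox f$ and
\[
  \limsup_{n\to\infty}\eps_n(\lambda\sqrt n,M_n)
  \le C\Bigl(\eta+\frac1{r_*\lambda}\Bigr)^{1/2}.
\]
As $\eta$ and $r_*$ are arbitrary, the limit is zero. Letting $\lambda$ tend
to zero slowly enough with $n$ proves point 3. \qed

\end{document}
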